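\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{clm}[defi]{Claim}
\newtheorem{lmm}[defi]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wc}{\omega^{\mathrm{causal}}}

\title{A maximal separation between pseudo-telepathy games and $k$-local theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 3$ we give an $n$-player game that quantum players win with
certainty, and that is lost with probability at least $1/(3n+87)$ in every
$(n-1)$-local causal theory. This answers a question of Brassard, Coiteux-Roy
and Ligez and of Patra and Bierhorst. We then prove a parallel repetition
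theorem that brings the gap arbitrarily close to $1$, with the same $n$ players,
against $(n-1)$-local non-signaling boxes. For the five-player cycle graph game
and two-local theories, we raise the best known gap from $5/126$ to more than
$1/8$.
\end{abstract}

\section{Introduction}

In a pseudo-telepathy game, entangled players always win and classical players
do not. A stronger requirement is that the classical players still fail when
every set of $k$ of them may share arbitrary non-signaling resources. Two
numbers measure such a separation from $k$-local theories: the number of
players, and the gap between the two winning probabilities. At least $k+1$
players are needed, because a quantum strategy for $k$ players is itself a
$k$-local resource. The gap is at most $1$.

Barrett and Pironio \cite{BP05} showed that two-local boxes cannot win the
five-player cycle graph game with certainty, and Anshu and Mhalla \cite{AM13}
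treated every $k$ with larger graphs. Chao and Reichardt \cite{CR17} obtained a
gap of $5.1\%$ with three players, and positive gaps with $k+1$ players, but
their quantum strategies sometimes lose. Mathieu and Mhalla \cite{MM18} extended
that method and proved a gap of $1/54$ for the cycle game.

Coiteux-Roy, Wolfe and Renou \cite{CWR21} later used the inflation technique
\cite{WSF19} to replace boxes by the resources of any causal theory. In this
larger model, Brassard, Coiteux-Roy and Ligez \cite{BCL26} found a five-player
pseudo-telepathy game that two-local resources cannot win, and asked whether
three players suffice. Patra and Bierhorst \cite{PB26} proved a gap of
$5/126\simeq 3.97\%$ for the cycle game, which is the best previous bound to our
knowledge. They also built games, for $n$ players against $(n-1)$-local
resources, whose quantum winning probability tends to $1$. They left open
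whether it can be equal to $1$.

We prove three results.
\begin{itemize}
\item For every $n\geq3$, an explicit $n$-player pseudo-telepathy game has a gap
of at least $1/(3n+87)$ against all $(n-1)$-local causal theories
(Theorem~\ref{thm:ghz}). This settles both questions.
\item Against $(n-1)$-local boxes, which is the model of \cite{CR17,MM18},
$n$-player pseudo-telepathy games reach gaps arbitrarily close to $1$
(Theorem~\ref{thm:max}). The number of players and the gap are thus optimal at
the same time. In particular, the five players and the gap $1/54$ of \cite{MM18}
become three players and any gap below $1$.
\item For the cycle game itself, the gap against all two-local causal theories
is more than $13.1\%$ (Theorem~\ref{thm:c5}). It cannot exceed the classical gap
$1/6\simeq16.7\%$.
\end{itemize}

\section{Preliminaries}

\noindent\textbf{Game notations.} In an $n$-player game $\cG$, player $v$
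receives an input $x_v$ from a finite set $\cX_v$ and gives an answer $a_v$ from
a finite set, which may depend on $x_v$. The verifier draws the \emph{question}
$x=(x_1,\dots,x_n)$ from a known distribution and checks a predicate on $(x,a)$.
We call the game \emph{free} if the question is uniform on
$\cX_1\times\dots\times\cX_n$. In the parallel game $\cG^m$, the verifier draws
$m$ independent questions, each player receives his $m$ inputs at once, and the
players must win all $m$ copies.

We write $x_{-v}$ for the tuple $x$ without its coordinate $v$. A conditional
distribution $P(a|x)$ is \emph{non-signaling} if, for all $v$, the marginal
$P(a_{-v}|x)$ does not depend on $x_v$. It is \emph{perfect} if it wins with
probability $1$. A \emph{group} is a set of players. Logarithms are natural and
$H$ is the Shannon entropy.

\begin{defi}[\cite{CR17}]\label{def:box}
A multi-round non-signaling resource, or \emph{box}, has ports $1,\dots,p$. It
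is a distribution of $p$ sequences of outputs, conditioned on $p$ sequences of
inputs, with the following property. For all $j_1,\dots,j_p\geq0$, the joint law
of the first $j_i$ outputs of each port $i$ depends only on the first $j_i$
inputs of each port $i$.
\end{defi}

Each port belongs to at most one player. A resource is \emph{$k$-local} if it
reaches at most $k$ players.

\section{Strategy}

We use two models of $k$-local strategies. Both allow randomness shared by all
the players. The winning probability is an average over this randomness, so an
upper bound only has to be proved for each of its values. \emph{In all the
proofs, the shared randomness is fixed.}

\medskip
\noindent\textbf{Box strategies} \cite{CR17,MM18}. The players share any number
of independent $k$-local boxes. Private randomness is a box with one port. The
\emph{transcript} of a player is the list of his queries and of the outputs he
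received. As a function of his input and of his transcript, he either queries
one of his ports or stops and answers. We take the alphabets finite and the
number of queries bounded. Protocols that stop almost surely are limits of such
protocols, so they satisfy the same bounds. We denote by $\omega_k(\cG)$ the
supremum of the winning probability over $k$-local box strategies.

To compute the law of the transcripts, we run the players one after the other,
and draw each output conditionally on the earlier exchanges with the same box.
By Definition~\ref{def:box} these conditional probabilities telescope.
Transcripts that are consistent with the programs of the players therefore have
probability
\[
\prod_{\text{boxes }R}R(\text{outputs received}\mid\text{inputs sent}).
\]
This law does not depend on the order of the players (see also \cite{Bie24}).

\medskip
\noindent\textbf{Causal strategies} \cite{CWR21,BCL26,PB26}. Here the $k$-local
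resources may come from any physical theory, and a player may measure several of
them jointly. This is often called the LOSR model. One assumes that resources
can be duplicated. To \emph{detach} a group from a resource is to connect this
group to a new independent copy of the resource, in place of the original one.
The original network and those obtained by detaching satisfy two rules.
\begin{itemize}
\item[(R1)] The law of the answers of a group depends only on the inputs of its
members, and on which of its members hold the same copy of each resource.
\item[(R2)] Two groups that hold no common copy of a resource answer
independently.
\end{itemize}
By (R1), a causal strategy is non-signaling on all input combinations, even
those that the verifier never asks. We denote the corresponding value by
$\wc_k(\cG)$. Box strategies satisfy (R1) and (R2), as one sees by running the
groups concerned first. Hence $\omega_k(\cG)\leq\wc_k(\cG)$.

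\section{$n$-player steering game}

Like the games of \cite{CR17,CWR21,BCL26,PB26}, our game has two tests. An
equality test forces one answer to be constant, and a second test forces the
same answer to be random. The difficulty is to find a second test that holds
against all non-signaling players and that quantum players never fail. The magic
square game, for instance, does not work \cite{BCL26}. We let players
$3,\dots,n$ steer players $1$ and $2$ to a \emph{non-maximally} entangled state,
on which we use an argument in the spirit of Hardy's paradox \cite{Har93} and of
the three-box paradox \cite{AV91}. As in \cite{PB26}, the verifier accepts when
the steering outcome does not match the test he has chosen.

Let $n\geq3$. Every player may receive the input $*$, and then answers in
$\ZZ_5$. The other inputs are listed below, with $\ell\in\ZZ_5$, $h\in\{1,2\}$,
$r\in\ZZ_3$ and $\tau\in\{+1,-1\}$.

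\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Player & Input & Answer\\ \hline
$1$ & $(\ell,h,\tau)$ & $a_1\in\ZZ_3\cup\{\bot\}$\\ \hline
$2$ & $(\ell,h,r)$ & $a_2\in\{+1,-1,\bot\}$\\ \hline
$3$ & $\ell$ & $(h',j)\in\{1,2\}\times\ZZ_3$\\ \hline
$v\geq4$ & $\ell$ & $(j_{v,1},j_{v,2})\in\ZZ_3^2$\\ \hline
\end{tabular}
\end{center}

When players $3,\dots,n$ receive $\ell$, we denote their answers by $c$, and we
set
\[
h(c)=h',\qquad s(c)=j+\sum_{v\geq4}j_{v,h'}\in\ZZ_3 .
\]
The game $\cH_n$ has $91$ questions.
\begin{itemize}
\item Question $Q_{\mathrm{eq}}=(*,\dots,*)$. The players win if and only if all
their answers are equal.
\item The $30$ questions $Q^{*}_{\ell,h,r}=(*,(\ell,h,r),\ell,\dots,\ell)$. The
players lose if and only if $a_1=\ell$ and $a_2=\bot$.
\item The $60$ questions
$Q^{\tau}_{\ell,h,r}=((\ell,h,\tau),(\ell,h,r),\ell,\dots,\ell)$. The players
lose if and only if $h(c)=h$, $a_2=\tau$ and $a_1\neq-r-s(c)$.
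\end{itemize}
The question $Q_{\mathrm{eq}}$ has probability $\frac{3(n-1)}{3n+87}$, and each
of the $90$ others has probability $\frac1{3n+87}$.

\begin{thm}\label{thm:ghz}
For every $n\geq3$, quantum players sharing one GHZ state of local dimension $5$
win $\cH_n$ with probability $1$, whereas
\[
\wc_{n-1}(\cH_n)\leq1-\frac1{3n+87}.
\]
\end{thm}

\begin{proof}
The first claim gives the quantum strategy. The next two analyse the two tests.

\begin{clm}\label{clm:quantum}
The game $\cH_n$ has a perfect quantum strategy.
\end{clm}

\begin{proof}
Let $(e_l)_{l\in\ZZ_5}$ be the standard basis of $\mathbb{C}^5$. The players
share $5^{-1/2}\sum_l e_l^{\otimes n}$, and on input $*$ they measure in the
standard basis. Let $\zeta=e^{2\pi i/3}$. For a given $\ell$, put
\[
f^h_j=\zeta^{j}e_{\ell+h}+\zeta^{-j}e_{\ell-h}\qquad(h\in\{1,2\},\ j\in\ZZ_3).
\]
On the other inputs, each answer different from $\bot$ has the measurement
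operator $uu^\dagger$, where $u$ is given by the following table.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
Player & Input & Answer & Vector $u$\\ \hline
$1$ & $(\ell,h,\tau)$ & $j$ & $(e_\ell+\tau f^h_j)/\sqrt3$\\ \hline
$2$ & $(\ell,h,r)$ & $\pm1$ & $(\sqrt2\,e_\ell\pm f^h_r)/2$\\ \hline
$3$ & $\ell$ & $(h',j)$ & $(e_\ell+\sqrt2\,f^{h'}_j)/\sqrt6$\\ \hline
$v\geq4$ & $\ell$ & $(j_1,j_2)$ & $(e_\ell+f^1_{j_1}+f^2_{j_2})/3$\\ \hline
\end{tabular}
\end{center}

These are valid measurements. For players $1$ and $2$, the vectors attached to
one input are orthonormal, and $\bot$ corresponds to their orthogonal
complement. For player $3$, the sum of the operators over $j$ is diagonal, with
entries $1/2$ at $\ell$, $1$ at $\ell\pm h'$ and $0$ elsewhere. The sum over
$(h',j)$ is thus the identity. For $v\geq4$, the five coordinates of $3u$ are
five distinct characters of $\ZZ_3^2$, so the nine operators also sum to the
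identity.

The question $Q_{\mathrm{eq}}$ is always won. On $Q^*_{\ell,h,r}$, if $a_1=\ell$
then player $2$ holds $e_\ell$. This vector is in the span of his two
measurement vectors, so he does not answer $\bot$.

On $Q^\tau_{\ell,h,r}$, let players $2,\dots,n$ measure first, and let
$u_2,\dots,u_n$ be the vectors of their answers. The state of player $1$ is then
proportional to the complex conjugate of the coordinatewise product of
$u_2,\dots,u_n$. If $h(c)=h$ and $a_2=\tau$, this product is proportional to
$e_\ell+\tau f^h_{r+s(c)}$. Its conjugate is $e_\ell+\tau f^h_{-r-s(c)}$, so
player $1$ answers $-r-s(c)$ with certainty.
\end{proof}

\begin{clm}\label{clm:random}
Let $P$ be non-signaling, and let $\Lambda$ be the sum of its losing
probabilities on the $90$ questions other than $Q_{\mathrm{eq}}$. Then, for all
$\ell\in\ZZ_5$,
\[
3\,P(a_1=\ell\mid x_1=*)\leq2+\Lambda .
\]
\end{clm}

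\begin{proof}
Give the input $\ell$ to players $3,\dots,n$. By non-signaling, the law of $c$
depends on neither $x_1$ nor $x_2$, the law of $(a_1,c)$ does not depend on
$x_2$, and the law of $(a_2,c)$ does not depend on $x_1$. Fix $c$ and $r$, and
let $h=h(c)$. The losing conditions give
\begin{align*}
P(a_1=\ell,\,c\mid x_1=*)
&\leq P(\text{lose},\,c\mid Q^*_{\ell,h,r})
+\sum_{\tau=\pm1}P\big(a_2=\tau,\,c\mid x_2=(\ell,h,r)\big),\\
P\big(a_2=\tau,\,c\mid x_2=(\ell,h,r)\big)
&\leq P(\text{lose},\,c\mid Q^\tau_{\ell,h,r})\\
&\qquad+P\big(a_1=-r-s(c),\,c\mid x_1=(\ell,h,\tau)\big).
\end{align*}
We insert the second inequality in the first one and sum over $r\in\ZZ_3$. The
input $(\ell,h,\tau)$ does not depend on $r$, and the three answers $-r-s(c)$
are distinct. For each $\tau$, the last terms therefore sum to at most $P(c)$.
Hence
\[
3\,P(a_1=\ell,\,c\mid x_1=*)\leq2P(c)+\sum_{r\in\ZZ_3}\ \sum_{\theta\in\{*,+1,-1\}}
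P\big(\text{lose},\,c\mid Q^\theta_{\ell,h(c),r}\big).
\]
Summing over $c$ proves the claim.
\end{proof}

The next claim is the usual inflation argument for the equality test
\cite{CWR21}. We prove it in the form that we need.

\begin{clm}\label{clm:constant}
If an $(n-1)$-local causal strategy loses $Q_{\mathrm{eq}}$ with probability
$\delta$, then some $\ell\in\ZZ_5$ satisfies
$P(a_1=\ell\mid x_1=*)\geq1-(n-1)\delta$.
\end{clm}

\begin{proof}
All the inputs are $*$. Let $N_1$ be the original network. For $v\geq2$, let
$N_v$ be the network in which player $1$ is detached from every resource that
misses at least one of the players $2,\dots,v$. Let $d_v$ be the probability
that $a_1\neq a_v$ in $N_v$.

The networks $N_{v-1}$ and $N_v$ differ only on resources that miss $v$. By
(R1), the pair $(a_1,a_v)$ has the same law in both. In particular
$d_2\leq\delta$. For $v\geq3$, the pair $(a_{v-1},a_v)$ has its original law in
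$N_{v-1}$, so a union bound in $N_{v-1}$ gives $d_v\leq d_{v-1}+\delta$. Thus
$d_n\leq(n-1)\delta$.

Every resource of player $1$ misses some other player, so in $N_n$ he shares
nothing. By (R2), $a_1$ and $a_n$ are independent in $N_n$, which gives
$1-d_n\leq\max_\ell P(a_1=\ell)$. By (R1), the law of $a_1$ is the original one.
\end{proof}

Claims \ref{clm:random} and \ref{clm:constant} give $3(n-1)\delta+\Lambda\geq1$.
The left-hand side is $3n+87$ times the probability of losing $\cH_n$.
\end{proof}

\section{Parallel games}

We now amplify the gap. The repetition theorems for the non-signaling value
\cite{Hol09,BFS14} cannot be used, because this value is $1$ for a
pseudo-telepathy game. The union bounds of Claim~\ref{clm:constant} also give
nothing once the winning probability is small.

We replace them by a form of Finner's inequality \cite{Fin92}. Renou et al.\
\cite{RWB19} proved this inequality for two-local boxes in a triangle. For
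statements under other axioms, and for evidence that no-signaling and
independence alone do not imply it, see \cite{Luo21} and \cite{GG23}
respectively. We give a direct proof for $k$-local multi-round boxes.

\begin{lmm}\label{lmm:finner}
Consider a $k$-local box strategy, with fixed shared randomness and with inputs
that are independent between the players. Let $U_0,\dots,U_k$ be disjoint
groups, and let $E_i$ be an event determined by the inputs and transcripts of
$U_i$. Then
\[
P(E_0\cap\dots\cap E_k)\leq\prod_{i=0}^kP(E_i)^{1/k}.
\]
\end{lmm}

\begin{proof}
We treat each input as the output of a private box, and we may assume that all
the $P(E_i)$ are positive. Each group runs its members in a fixed order, so it
makes a single sequence of queries. For a partial transcript $t$ of $U_i$, let
$g_i(t)=P(E_i\mid t)$, which can be computed by running $U_i$ first. To a query
that extends $t$ to $t'$ we attach the factor $g_i(t')/g_i(t)$, or the factor
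$1$ if $g_i(t)=0$. When $U_i$ runs first, this factor has mean $1$ given $t$.

Let $M_{i,R}$ be the product of the factors of the queries of $U_i$ to the box
$R$. The product of all the factors of $U_i$ telescopes, so
\begin{equation}\label{eq:telescope}
\prod_RM_{i,R}=\frac1{P(E_i)}\qquad\text{almost surely on }E_i .
\end{equation}

A box $R$ reaches at most $k$ of the groups. Choose a set
$N(R)\subset\{0,\dots,k\}$ of exactly $k$ indices that contains the indices of
these groups. Then $M_{i,R}=1$ for $i\notin N(R)$. For an ordering $\sigma$ of
$\{0,\dots,k\}$, let $i(\sigma,R)$ be the first element of $N(R)$, and put
\[
M_\sigma=\prod_RM_{i(\sigma,R),R}.
\]
To compute the mean of $M_\sigma$, we run the groups in the order $\sigma$ and
the remaining players last. Whether a query contributes a factor to $M_\sigma$
is known before its output is drawn. If it does, no other group has used this
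box yet. Given the whole past, the output then has the same law as if the
current group had run first. Each factor of $M_\sigma$ thus has conditional mean
$1$, and $\E M_\sigma=1$.

Each element of $N(R)$ comes first in a fraction $1/k$ of the orderings. The
geometric mean of the $M_\sigma$ is therefore $\prod_i\prod_RM_{i,R}^{1/k}$. It
is at most their arithmetic mean, so its expectation is at most $1$. By
\eqref{eq:telescope}, it equals $\prod_iP(E_i)^{-1/k}$ on
$E_0\cap\dots\cap E_k$. The lemma follows.
\end{proof}

\begin{defi}
A \emph{$k$-equality test} of a game consists of a question $q$, disjoint groups
$U_0,\dots,U_k$ and functions $F_0,\dots,F_k$, such that every winning answer
$a$ to $q$ satisfies $F_0(a_{U_0})=\dots=F_k(a_{U_k})$. This common value is the
\emph{result} of the test.
\end{defi}

\begin{thm}\label{thm:rep}
Let $\cG$ be a free game with a finite family of $k$-equality tests. Assume that
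no perfect non-signaling distribution makes the results of all these tests
deterministic. Then there is $\kappa>0$ such that
$\omega_k(\cG^m)\leq e^{-\kappa m}$ for all $m\geq1$.
\end{thm}

\begin{proof}
We condition on winning and extract one copy of the game, following the
information-theoretic approach of \cite{Raz98,Hol09,TW19}. The additional point
is that the results of the tests have little entropy. We can then condition on
many of them, which makes one more result almost deterministic and creates
almost no signaling.

Let $n$ be the number of players and $\rho$ the number of tests. For a winning
pair $(x,a)$ of $\cG$, let $K(x,a)$ be the list of the results of the tests
whose question is $x$. This list may be empty. If $(X,A)$ has a law $\nu$
supported on winning pairs, we set
\[
\Phi(\nu)=H(K\mid X)+\sum_{v=1}^n\Big(\log|\cX_v|-H(X_v\mid X_{-v},A_{-v})\Big).
\]

\begin{clm}\label{clm:phi}
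There is $\varphi>0$ such that $\Phi(\nu)\geq\varphi$ for every such $\nu$.
\end{clm}

\begin{proof}
The function $\Phi$ is continuous on a compact simplex, and its $n+1$ terms are
nonnegative. Suppose that $\Phi(\nu)=0$. Then each $X_v$ is uniform and
independent of $(X_{-v},A_{-v})$. So $X$ is uniform, and $\nu(a|x)$ is
non-signaling and perfect. Since $H(K\mid X)=0$, all the tests have
deterministic results, which contradicts the assumption.
\end{proof}

Take a $k$-local box strategy for $\cG^m$. Let $P$ be the law of the questions
and answers $(X^j,A^j)_{1\leq j\leq m}$, and let $W$ be the event that all the
copies are won. We may assume $P(W)>0$. Write $P(W)=e^{-L}$ and
$\mu=P(\,\cdot\mid W)$. From now on, all entropies are taken under $\mu$. We put
$K^j=K(X^j,A^j)$, and a set $T\subset\{1,\dots,m\}$ in superscript selects the
copies in $T$.

\begin{clm}\label{clm:entropy}
For every $T$, we have $H(K^T\mid X^T)\leq\rho kL$.
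\end{clm}

\begin{proof}
By subadditivity, it is enough to prove the bound $kL$ for the results of one
test. Fix a value $x^T$ such that $w(x^T)=P(W\mid x^T)$ is positive. Let $Y_i$
be the list of the values $F_i(A^j_{U_i})$, for the $j\in T$ such that $x^j=q$.
On $W$ the lists $Y_0,\dots,Y_k$ are equal. Let $p$ be their common law under
$\mu(\,\cdot\mid x^T)$.

The game is free, so under $P(\,\cdot\mid x^T)$ the inputs are still independent
between the players. Lemma~\ref{lmm:finner} gives
\[
p(y)\leq\frac1{w(x^T)}\prod_{i=0}^kP(Y_i=y\mid x^T)^{1/k}.
\]
We take logarithms and average over $y$ with law $p$. Gibbs' inequality gives
$\sum_yp(y)\log P(Y_i=y\mid x^T)\leq-H(p)$ for each $i$. Hence
\[
-H(p)\leq\log\frac1{w(x^T)}-\frac{k+1}kH(p),
\qquad\text{that is,}\qquad H(p)\leq k\log\frac1{w(x^T)}.
\]
It remains to average over $x^T$. Since $\mu(x^T)=e^LP(x^T)w(x^T)$, Jensen's
inequality gives $\E_\mu\log(1/w)\leq\log\E_\mu(1/w)\leq L$.
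\end{proof}

\begin{clm}\label{clm:ns}
For every $T$ and every player $v$,
\[
\sum_{j\notin T}\Big(\log|\cX_v|-H(X^j_v\mid X^j_{-v},A^j_{-v},X^T,K^T)\Big)
\leq(1+\rho k)L .
\]
\end{clm}

\begin{proof}
Let $S$ be the complement of $T$. Let $\Omega$ consist of $X^T$ and of all the
inputs and answers of the players other than $v$. By non-signaling, under $P$
the variable $X_v^S$ is uniform and independent of $\Omega$. For each value $o$
of $\Omega$ we thus have $\mu(x^S_v,o)\leq e^L|\cX_v|^{-|S|}P(o)$, and so
\[
H(X_v^S\mid\Omega)\geq|S|\log|\cX_v|-L+\sum_o\mu(o)\log\frac{\mu(o)}{P(o)}
\geq|S|\log|\cX_v|-L .
\]
Conditioning also on $K^T$ lowers this entropy by at most
$H(K^T\mid\Omega)\leq H(K^T\mid X^T)\leq\rho kL$. Finally, by subadditivity and
because conditioning does not increase entropy,
\[
H(X_v^S\mid\Omega,K^T)\leq\sum_{j\in S}H(X^j_v\mid X^j_{-v},A^j_{-v},X^T,K^T).
\qedhere
\]
\end{proof}

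Let $t=\lfloor m/2\rfloor$. Draw a uniform set $T$ of size $t$, a uniform index
$j\notin T$, and a value of $(X^T,K^T)$ according to $\mu$. Let $\nu$ be the law
of $(X^j,A^j)$ under $\mu$, conditioned on this value. It is supported on
winning pairs, so $\Phi(\nu)\geq\varphi$.

We now bound the mean of $\Phi(\nu)$. Given $T'=T\cup\{j\}$, the index $j$ is
uniform in $T'$. The chain rule and Claim~\ref{clm:entropy} give
\[
\sum_{j\in T'}H\big(K^j\mid X^{T'},K^{T'\setminus\{j\}}\big)
\leq H\big(K^{T'}\mid X^{T'}\big)\leq\rho kL .
\]
The first term of $\Phi(\nu)$ therefore has mean at most $\rho kL/(t+1)$. By
Claim~\ref{clm:ns}, each of the $n$ other terms has mean at most
$(1+\rho k)L/(m-t)$. Both $t+1$ and $m-t$ are at least $m/2$, so
\[
\varphi\leq\frac{2(\rho k+n+n\rho k)\,L}m .
\]
This proves the theorem with $\kappa=\varphi/\big(2(\rho k+n+n\rho k)\big)$.
\end{proof}

Let $\overline{\cH}_n$ be the free version of $\cH_n$. The inputs are uniform
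and independent, the $91$ questions of $\cH_n$ keep their predicates, and every
other question is won whatever the answers are.

\begin{thm}\label{thm:max}
For every $n\geq3$ there is $\kappa_n>0$ such that, for all $m\geq1$, quantum
players win the $n$-player game $\overline{\cH}_n^{\,m}$ with probability $1$,
whereas
\[
\omega_{n-1}\big(\overline{\cH}_n^{\,m}\big)\leq e^{-\kappa_nm}.
\]
\end{thm}

\begin{proof}
Quantum players use $m$ copies of the strategy of Claim~\ref{clm:quantum}. The
question $Q_{\mathrm{eq}}$, with the $n$ single players as groups, is an
$(n-1)$-equality test whose result is $a_1$. By Claim~\ref{clm:random}, a
perfect non-signaling distribution gives probability at most $2/3$ to each value
of this result. So Theorem~\ref{thm:rep} applies.
\end{proof}

\section{Five-player cycle graph game}

In the game $\cG_{C_5}$ of \cite{BP05,MM18}, the players are indexed modulo $5$,
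and inputs and answers are bits. There are six equally likely questions. In
$Q_i$, only player $i$ receives $1$, and $a_{i-1}+a_i+a_{i+1}$ must be even. In
$Q_a$, all the players receive $1$, and the sum of the five answers must be odd.
Quantum players win with certainty by measuring the graph state of the cycle,
and the classical value is $5/6$. The game studied in \cite{PB26} is the same up
to a relabelling of inputs and answers.

\begin{thm}\label{thm:c5}
We have $\omega_2(\cG_{C_5})\leq\wc_2(\cG_{C_5})<0.8687<7/8$.
\end{thm}

\begin{proof}
In this section, $Z_i$ and $X_i$ denote the sign $(-1)^{a_i}$ on input $0$ and
on input $1$ respectively. Let $y_i$ and $y_a$ be \emph{twice} the probabilities
of losing $Q_i$ and $Q_a$, so that
\[
\E[Z_{i-1}X_iZ_{i+1}]=1-y_i,\qquad\E[X_1X_2X_3X_4X_5]=-1+y_a .
\]
We study the three numbers
\[
\alpha=\E[Z_4X_5],\qquad\beta=\E[X_2],\qquad\gamma=\E[X_4Z_5].
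\]
Two-locality bounds their product from below, and non-signaling bounds the sum
of their absolute values from above.

\begin{clm}\label{clm:product}
Every two-local causal strategy satisfies
\[
\alpha\beta\gamma\geq1-y_2-y_5-|\alpha|y_4
\qquad\text{and}\qquad
\alpha\beta\gamma\geq1-y_2-y_4-|\gamma|y_5 .
\]
\end{clm}

\begin{proof}
Let $f,g,h$ be signs computed from the answers of three disjoint groups. Detach
the third group from all the resources that it shares with the first one. These
resources are two-local, so they miss the second group. By (R1), the pairs
$(f,g)$ and $(g,h)$ keep their laws. By (R2), $f$ and $h$ become independent.
Since $|fg-fh|=1-gh$, we obtain, for the original network,
\[
\big|\,\E[fg]-\E[f]\,\E[h]\,\big|\leq1-\E[gh].
\]
Let $b=\E[X_2Z_3]$. The choice $(f,g,h)=(X_2Z_3,\,Z_1,\,Z_4X_5)$ gives
$\alpha b\geq1-y_2-y_5$. The choice $(f,g,h)=(X_2,\,Z_3,\,X_4Z_5)$ gives
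$|b-\beta\gamma|\leq y_4$. Together they prove the first inequality. The second
one follows by the reflection $1\leftrightarrow3$, $4\leftrightarrow5$.
\end{proof}

The next claim is a quantitative form of the fact that the game cannot be won
when two players are deterministic on input $0$ \cite[Proposition~1]{PB26}.

\begin{clm}\label{clm:sum}
Every non-signaling distribution with $\alpha\beta\gamma>0$ satisfies
\[
|\alpha|+|\beta|+|\gamma|\leq1+y_1+y_3+y_a .
\]
\end{clm}

\begin{proof}
Let $\xi$ and $\eta$ be the signs of $\alpha$ and $\gamma$. The sign of $\beta$
is then $\xi\eta$. Put $D(f)=1-\E[f]$. Two signs $f,g$ defined on a common input
satisfy $D(fg)\leq D(f)+D(g)$. By non-signaling, $D(f)$ does not depend on the
inputs of the players who do not appear in $f$. On the inputs $10010$, $00101$,
$10111$ and $11111$, we get in turn
\begin{align*}
D(\eta X_1Z_2X_4)&\leq D(\eta X_4Z_5)+D(Z_5X_1Z_2)=1-|\gamma|+y_1,\\
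D(\xi Z_2X_3X_5)&\leq D(\xi Z_4X_5)+D(Z_2X_3Z_4)=1-|\alpha|+y_3,\\
D(\xi\eta X_1X_3X_4X_5)&\leq D(\eta X_1Z_2X_4)+D(\xi Z_2X_3X_5),\\
2-y_a=D(X_1X_2X_3X_4X_5)&\leq D(\xi\eta X_1X_3X_4X_5)+1-|\beta| .
\end{align*}
The claim is the sum of these four inequalities.
\end{proof}

Let $\Sigma=\frac12(y_1+\dots+y_5+y_a)$, so that the game is lost with
probability $\Sigma/6$. We may assume $\Sigma<5/6$. We rotate the labels so that
$y_1+y_3$ is the largest of the five sums $y_i+y_{i+2}$, and we define $d$ by
\[
y_1+y_3+y_a=\Sigma+d,\qquad y_2+y_4+y_5=\Sigma-d .
\]
With this rotation, $\Sigma-d\leq\frac35(y_1+\dots+y_5)\leq\frac65\Sigma<1$.
Claim~\ref{clm:product} then gives
\begin{equation}\label{eq:one}
\alpha\beta\gamma\geq1-\Sigma+d>0 .
\end{equation}
The rotation also ensures that $y_2+y_5$ and $y_2+y_4$ are at most $\Sigma+d$.
Therefore
\[
y_2+y_5+|\alpha|y_4=(1-|\alpha|)(y_2+y_5)+|\alpha|(\Sigma-d)
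\leq\Sigma-(2|\alpha|-1)d,
\]
and likewise $y_2+y_4+|\gamma|y_5\leq\Sigma-(2|\gamma|-1)d$. Let
$u=(|\alpha|+|\gamma|)/2$. Averaging the two inequalities of
Claim~\ref{clm:product}, we get
\begin{equation}\label{eq:two}
\alpha\beta\gamma\geq1-\Sigma+(2u-1)d .
\end{equation}
Since $2u-1\leq u^2\leq1$, the inequalities \eqref{eq:one} and \eqref{eq:two}
imply $\alpha\beta\gamma\geq1-\Sigma+u^2d$, whatever the sign of $d$. On the
other hand, Claim~\ref{clm:sum} applies by \eqref{eq:one}, and it gives
\[
\alpha\beta\gamma\leq u^2|\beta|\leq u^2(1+\Sigma+d-2u).
\]
The terms in $d$ cancel. By the inequality of arithmetic and geometric means,
\[
0<1-\Sigma\leq u\cdot u\cdot(1+\Sigma-2u)\leq\frac{(1+\Sigma)^3}{27}.
\]
This is false for $\Sigma\leq0.788$, because $1.788^3<5.72<27\times0.212$. Hence
$\Sigma>0.788$, and the value of the game is at most $1-0.788/6<0.8687$.
\end{proof}

\noindent\textbf{Parallel cycle games.} Mathieu and Mhalla \cite{MM18} suggested
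extending the analysis to parallel games. Let $\overline{\cG}_{C_5}$ be the free
game on $\{0,1\}^5$ in which the verifier checks the parity of $Q_i$ whenever
$(x_{i-1},x_i,x_{i+1})=(0,1,0)$, and the parity of $Q_a$ on $11111$. The quantum
strategy is non-signaling, so it remains perfect. The questions $01001$ and
$01010$ carry the $2$-equality tests
\[
Z_1=X_2Z_3=Z_4X_5\qquad\text{and}\qquad Z_3=Z_1X_2=X_4Z_5 .
\]
If a perfect non-signaling distribution gave them deterministic results $z_1$
and $z_3$, we would have $(\alpha,\beta,\gamma)=(z_1,z_1z_3,z_3)$, and
Claim~\ref{clm:sum} would give $3\leq1$. By Theorem~\ref{thm:rep}, the value
$\omega_2\big(\overline{\cG}_{C_5}^{\,m}\big)$ is therefore exponentially small
in $m$.

\section{Conclusion}

For every $k\geq2$, pseudo-telepathy with $k+1$ players rules out all $k$-local
causal theories. Against $k$-local boxes, it does so with a gap as close to $1$
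as desired.

Three questions remain. The rate $\kappa_n$ comes from a compactness argument,
and we have not estimated it. Lemma~\ref{lmm:finner} uses the classical
transcripts of box strategies, so we do not know whether Theorem~\ref{thm:max}
extends to all causal theories. Finally, the two-local value of the cycle game
now lies between $5/6$ and $0.8687$, and we do not know whether it is equal to
the classical value.

\end{document}
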